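# A short proof of the 1 − 1/e theorem for reusable resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal, Iyengar and Udwani proved that online allocation of reusable resources with arbitrary usage distributions has optimal competitive ratio 1 − 1/e for large capacities. We give a short, self-contained proof of their theorem in its most general form, for assortments with multi-unit demand, with the same error term. The proof uses one summation by parts, applied twice, and one Chernoff bound. Our algorithm is deterministic. As a by-product, we show that their Rank Based Allocation rule for matching is asymptotically optimal for every usage distribution, which they left open.

## 1. Introduction

### The model

Resource $i$ has $c_i$ identical units, a reward $r_i>0$ per unit rented, and a usage duration $D_i\in[0,\infty]$ with an arbitrary known distribution. Customers $t=1,\dots,T$ arrive at times $a_1\le\dots\le a_T$. The sequence is fixed in advance but unknown to the algorithm.

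On arrival, customer $t$ reveals:

- a downward-closed family $\mathcal F_t$ of feasible sets of resources, called *assortments*;
- the probability $\phi_t(S,i)$ that she chooses $i$ when offered $S$, which is zero for $i\notin S$;
- integer demands $b_{it}$ with $0\le b_{it}\le c_i/\gamma$.

As in [1], the parameter $\gamma\ge1$ is known, and choices satisfy *weak substitution*:
$$\phi_t(A,i)\ge\phi_t(S,i)\qquad\text{whenever } i\in A\subseteq S.$$

The algorithm offers a feasible assortment of resources that are in stock, and the customer chooses at most one. If she chooses $i$, she takes $b_{it}$ units, or all free units if there are fewer, and pays $r_i$ for each. Each unit returns after a duration distributed as $D_i$. These durations are independent of her choice and of all earlier customers. Units taken together may have a common duration or independent ones.

The benchmark OPT is the largest expected reward of a policy that knows the whole customer sequence, but does not foresee choices or durations.

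*Matching* is the special case in which the nonempty assortments are the single neighbours of $t$ in a bipartite graph, every offer is accepted, and $b_{it}=1$. There we take $\gamma=c_{\min}=\min_i c_i$.

**Theorem 1.** *There is a deterministic online algorithm with expected reward at least*
$$\left(1-\frac1e-\frac{\sqrt{\ln\gamma}+4}{\sqrt\gamma}\right)\mathrm{OPT}.$$
*It is realization independent: it plans each assortment without looking at realized choices or durations, and offers the part that is in stock.*

*No online algorithm, even a randomized one, has competitive ratio above $1-1/e$. This holds already for matching with arbitrarily large capacities.*

### Previous work

Theorem 1, with a randomized algorithm and error $O(\sqrt{\log\gamma/\gamma})$, is the main result of Goyal, Iyengar and Udwani [1, Theorem 2 and its generalization in Section 5]. The upper bound is classical [2–4].

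Gong et al. [6] had shown that greedy is $1/2$-competitive. Feng, Niazadeh and Saberi [7] obtained $1-1/e$ asymptotically for deterministic durations. Chowdhury [8] recently gave a primal–dual proof of the ratio $1-(1+\kappa/c_{\min})^{-c_{\min}}$ for matching, where $\kappa\le1$ depends on the distributions. Deterministic durations have $\kappa=1$, but he shows that his type of analysis cannot exceed $1/2$ for memoryless durations.

For arbitrary distributions, the proof in [1] is the only one I know. The recent tutorial [9] and the unit-capacity results of [10] also handle random durations by coupling.

### What is new

The main contribution is a simpler proof. The table lists the components of the proof in [1] and their replacements.

| Task | Proof in [1] | This proof |
|---|---|---|
| Make a plan | Split each customer fractionally over units and assortments | Choose one assortment per customer |
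| Compare the plan with OPT | An LP-free certificate, an auxiliary random process with three structural lemmas, and a coupling with OPT | Lemma 2 and a geometric sum |
| Carry out the plan | Randomized rounding, a probability-matching algorithm, and a Chernoff bound | Lemma 2 and a Chernoff bound |

Lemma 2 is a deterministic statement about two sequences of numbers, with a proof of a few lines. One argument covers both matching and assortments, and it invokes no result from the literature.

The lemma also answers two questions left open in [1]. The algorithm of Theorem 1 is deterministic, and Rank Based Allocation is asymptotically optimal for all distributions (Theorem 3). Theorem 3 is not needed for Theorem 1.

I keep two ideas from [1]: planning with expected occupancies, and pricing a resource by its first unfilled piece of capacity. The geometric prices and the splitting of rewards are standard [3–5].

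## 2. The comparison lemma

Fix a resource, with duration $D$. Put
$$K(s,t)=\Pr(D>a_t-a_s)\quad\text{for } s<t,\qquad K(t,t)=1.$$
On $s\le t$, the function $K$ is nondecreasing in $s$ and nonincreasing in $t$. Define the *load* of a sequence $x\in\mathbb R^T$ at $t$ by
$$L_t(x)=\sum_{s\le t}K(s,t)\,x_s .$$
If each customer $s$ takes $x_s$ units in expectation, then $L_t(x)$ is the expected number of units in use just after customer $t$ is served.

**Lemma 2.** *Let $x,y\in\mathbb R^T$. Suppose that $L_t(y)\le L_t(x)$ for every $t$ with $y_t>x_t$. Then $\sum_t y_t\le\sum_t x_t$.*

*Proof.* Let $\Delta_t=\sum_{s\le t}(y_s-x_s)$, so $\Delta_0=0$. We show by induction that $\Delta_t\le0$. If $y_t\le x_t$, then $\Delta_t\le\Delta_{t-1}\le0$. Otherwise, summation by parts gives
$$\Delta_t=\underbrace{L_t(y)-L_t(x)}_{\le\,0}+\sum_{s<t}\underbrace{\bigl(K(s+1,t)-K(s,t)\bigr)}_{\ge\,0}\,\Delta_s\ \le\ 0.\qquad\blacksquare$$

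Each resource has its own $K$ and $L_t$. Whenever a resource is fixed, we drop the subscript $i$.

## 3. The algorithm

Assume $\gamma\ge16$, since otherwise the guarantee in Theorem 1 is trivial. Set
$$\varepsilon=\sqrt{\frac{\ln\gamma}{\gamma}},\qquad m=\lceil\sqrt\gamma\,\rceil,\qquad \beta=\frac{1-\varepsilon}{m}-\frac1\gamma,\qquad w_k=(1+\beta)^{k-m}\quad(0\le k\le m).$$
Both $\varepsilon$ and $m/\gamma$ are below $1/2$, so $0<\beta<1/m$. Note that $w_m=1$ and $w_{k+1}-w_k=\beta w_k$.

Each resource has $m$ bins, numbered $0,\dots,m-1$, in which we record planned sales. When customer $t$ arrives, do the following.

1. **Find the first open bin.** Call a bin of resource $i$ *full* if $\sum_s K_i(s,t)\,x_{is}\ge\beta c_i$, where the sum runs over the amounts $x_{is}$, $s<t$, recorded in that bin. Let $z_{it}$ be the first bin that is not full, or $m$ if all are full.

2. **Plan.** Choose $S_t\in\mathcal F_t$ to maximize
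$$\sum_i r_i\,(1-w_{z_{it}})\,b_{it}\,\phi_t(S_t,i).$$
Delete from $S_t$ every $i$ with $z_{it}=m$. These resources have coefficient zero, so by weak substitution $S_t$ is still a maximizer. Put $x_{it}=b_{it}\phi_t(S_t,i)$ for all $i$. For $i\in S_t$, record $x_{it}$ in bin $z_{it}$.

3. **Offer** the set $A_t$ of resources in $S_t$ that have a free unit.

Steps 1 and 2 use no random outcomes. Thus $z_{it}$, $S_t$ and $x_{it}$ are deterministic.

The plan leaves some capacity unused. A bin's load grows only when the bin is not full, and then by at most $c_i/\gamma$. So it never exceeds $\beta c_i+c_i/\gamma$. Summing over the $m$ bins gives, for every resource and every $t$,
$$L_t(x)\le(1-\varepsilon)\,c. \tag{1}$$

## 4. Proof of Theorem 1

Let $\mathrm{PLAN}=\sum_{i,t}r_ix_{it}$, and let ALG be the algorithm's expected reward.

### Step 1: $\mathrm{PLAN}\ge(1-w_0)\,\mathrm{OPT}$

Let $y_{it}$ be the expected number of units of $i$ that the benchmark gives to customer $t$, and let $S_t^*$ be the random assortment it offers her. Then $\mathrm{OPT}=\sum_{i,t}r_iy_{it}$. The benchmark never has more than $c_i$ units of $i$ in use, and customer $t$ takes at most $b_{it}$ of them. Hence
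$$L_{it}(y_i)\le c_i,\qquad y_{it}\le\mathbb E\bigl[b_{it}\,\phi_t(S_t^*,i)\bigr]. \tag{2}$$
The second inequality and the maximality of $S_t$ give
$$\sum_{i,t}r_i\,y_{it}\,(1-w_{z_{it}})\le\sum_{i,t}r_i\,x_{it}\,(1-w_{z_{it}}). \tag{3}$$

Fix a resource and a bin $k<m$. Consider the two sequences
$$y'_t=\beta\,y_t\,\mathbf 1[z_t>k],\qquad x'_t=x_t\,\mathbf 1[z_t=k].$$
If $y'_t>x'_t$, then $z_t>k$, so bin $k$ is full when $t$ arrives. Together with (2), this gives $L_t(x')\ge\beta c\ge L_t(y')$. By Lemma 2,
$$\beta\sum_{t:\,z_t>k}y_t\ \le\sum_{t:\,z_t=k}x_t .$$
Multiply by $w_k$ and sum over $k<m$. Since $\sum_{k<z}\beta w_k=w_z-w_0$, we get
$$\sum_t y_t\,(w_{z_t}-w_0)\le\sum_t x_t\,w_{z_t}. \tag{4}$$
Multiply (4) by $r_i$, sum over resources, and add (3). The result is $(1-w_0)\,\mathrm{OPT}\le\mathrm{PLAN}$.

### Step 2: $\mathrm{ALG}\ge(1-2/\sqrt\gamma)\,\mathrm{PLAN}$

When one resource is out of stock, substitution can make another sell faster than planned and run out in turn. The probability-matching algorithm of [1] is designed to prevent this. We let it happen, because Lemma 2 shows that the extra sales pay for the ones they later block.

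Fix a resource $i$. Let $\mathcal H_t$ consist of the choices and full durations of customers $1,\dots,t-1$. It determines the stock that customer $t$ finds. Let $u_t$ be the conditional expectation, given $\mathcal H_t$, of the number of units of $i$ that she takes. If at least $c/\gamma$ units are free, weak substitution gives $u_t\ge x_t$.

Call $t$ *unlucky* if both $u_t<x_t$ and $L_t(u)<L_t(x)$. Put $\tilde x_t=x_t\,\mathbf 1[t\text{ is not unlucky}]$. If $\tilde x_t>u_t$, then $t$ is not unlucky although $u_t<x_t$, so $L_t(u)\ge L_t(x)\ge L_t(\tilde x)$. Lemma 2 therefore gives, on every sample path,
$$\sum_t\tilde x_t\le\sum_t u_t. \tag{5}$$

It remains to show that each $t$ is unlucky with probability at most $2/\sqrt\gamma$. This is the usual Chernoff argument. Fix $t$. For $s<t$, let $Z_s$ be $\gamma/c$ times the number of units taken by customer $s$ that she still holds when $t$ arrives. Then $Z_s\in[0,1]$ is determined by $\mathcal H_{s+1}$, and
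$$\mu_s:=\mathbb E[Z_s\mid\mathcal H_s]=\frac\gamma c\,K(s,t)\,u_s .$$
By convexity, $\mathbb E[(1+\varepsilon)^{Z_s}\mid\mathcal H_s]\le1+\varepsilon\mu_s\le e^{\varepsilon\mu_s}$. Successive conditioning shows that
$$M=\prod_{s<t}(1+\varepsilon)^{Z_s}e^{-\varepsilon\mu_s}\qquad\text{satisfies}\qquad\mathbb E M\le1 .$$

Suppose $t$ is unlucky. Then fewer than $c/\gamma$ units are free, so $\sum_s Z_s>\gamma-1$. Also $\sum_s\mu_s\le(\gamma/c)L_t(u)\le(1-\varepsilon)\gamma$ by (1). Using $\ln(1+\varepsilon)\ge\varepsilon-\varepsilon^2/2$, we obtain
$$M\ge(1+\varepsilon)^{\gamma-1}e^{-\varepsilon(1-\varepsilon)\gamma}\ge\frac{e^{\gamma\varepsilon^2/2}}{1+\varepsilon}\ge\frac{\sqrt\gamma}{2}.$$
By Markov's inequality, this has probability at most $2/\sqrt\gamma$.

Taking expectations in (5) now gives $\mathbb E\sum_tu_t\ge(1-2/\sqrt\gamma)\sum_tx_t$. Multiplying by $r_i$ and summing over resources completes Step 2.

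### Step 3: the constants

Let $\delta=\varepsilon+2/\sqrt\gamma$, which is less than $1$. Since $\beta<1/m$ and $\sqrt\gamma\le m\le\frac54\sqrt\gamma$,
$$m\ln(1+\beta)\ge m\beta-\frac{m\beta^2}2\ge1-\varepsilon-\frac m\gamma-\frac1{2m}\ge1-\delta .$$
Hence $w_0\le e^{\delta-1}\le1/e+\delta$. Steps 1 and 2 give
$$\mathrm{ALG}\ge\Bigl(1-w_0-\frac2{\sqrt\gamma}\Bigr)\mathrm{OPT}\ge\Bigl(1-\frac1e-\varepsilon-\frac4{\sqrt\gamma}\Bigr)\mathrm{OPT},$$
which is the stated guarantee.

### The upper bound

For completeness, here is the classical example [2–4]. Take $n$ resources, each with reward $1$ and $c$ units that never return. Order them by a hidden uniformly random permutation. In phases $j=n,n-1,\dots,1$, send $c$ customers adjacent to the first $j$ resources. Then $\mathrm{OPT}=nc$.

Let $B$ be the set of the first $q=\lceil n/e\rceil$ resources. At most $qc$ customers are matched into $B$. In phase $j>q$, given everything the algorithm has seen, $B$ is a uniformly random $q$-subset of the $j$ neighbours. So each customer in that phase is matched outside $B$ with probability at most $1-q/j$. The expected reward is therefore at most
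$$qc+c\sum_{j=q+1}^n\Bigl(1-\frac qj\Bigr)=nc-qc\sum_{j=q+1}^n\frac1j=\Bigl(1-\frac1e+o(1)\Bigr)nc$$
as $n\to\infty$, for every $c$. The same bound must then hold for some fixed permutation. This completes the proof of Theorem 1. $\blacksquare$

**Remarks.** The extensions noted in [1] follow as well.

- We used only (2) about the benchmark. These are the constraints of the standard LP relaxation, so the guarantee holds against that LP.
- If rewards depend on durations, replace them by their means. No policy foresees durations, so expected rewards do not change.
- If $S_t$ is only an $\alpha$-approximate maximizer, the right side of (3) gains a factor $1/\alpha$. The guarantee is then multiplied by $\alpha$.

## 5. A by-product: Rank Based Allocation

Consider matching. Number the units of resource $i$ by $k=0,\dots,c_i-1$, and in this section put $w_{ik}=e^{k/c_i-1}$ for $0\le k\le c_i$. Order the units of all resources by decreasing $r_i(1-w_{ik})$, breaking ties in a fixed way. *Rank Based Allocation* (RBA) gives each customer the first free unit in this order that belongs to a neighbour. It does not use the distributions.

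In [1], RBA is shown to be asymptotically optimal for certain two-point distributions and certain distributions with increasing failure rate. The general case is left open there. The proof below uses their conditioning and their division of customers into covered and uncovered ones. Lemma 2 supplies the missing inequality, (6).

**Theorem 3.** *For matching with arbitrary usage distributions, RBA has expected reward at least $(1-1/e-3/\sqrt{c_{\min}})\,\mathrm{OPT}$.*

*Proof.* We may assume $c_{\min}>1$. Let $z_{it}$ be the first free unit of $i$ when $t$ arrives, or $c_i$ if there is none. Let $x_{it}$ indicate that $t$ is matched to $i$. Both are now random. Keep $y$ as in (2). By the rule defining RBA, inequality (3) holds on every sample path with the new weights. We need an analogue of (4).

Fix a resource and one of its units $k$, and put $\eta=1/\sqrt c$. Draw in advance an independent duration for every pair of a unit and a customer. Let $\mathcal G$ consist of the durations of all units, of all resources, that precede unit $k$ in the order.

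A unit is given to a customer exactly when it is free, it belongs to a neighbour, and no earlier unit is given to her. By induction along the order, $\mathcal G$ determines the behaviour of all units preceding $k$. In particular, it determines the event $\{z_t\ge k\}$.

Let $v_t=\Pr(\text{unit }k\text{ is given to }t\mid\mathcal G)$. Given $\mathcal G$, the duration drawn for the pair $(k,s)$ has its original distribution and is independent of whether $k$ is given to $s$. Therefore
$$\Pr(\text{unit }k\text{ is busy when }t\text{ arrives}\mid\mathcal G)=\sum_{s<t}K(s,t)\,v_s\le L_t(v).$$

Call $t$ *covered* if $L_t(v)\ge1-\eta$. This event is determined by $\mathcal G$. By (2), the sequence $\frac{1-\eta}{c}\,y_t\,\mathbf 1[t\text{ covered}]$ always has load at most $1-\eta$. Apply Lemma 2 to this sequence and $v$, and take expectations:
$$\frac{1-\eta}{c}\sum_ty_t\Pr(t\text{ covered})\le\mathbb E\sum_tv_t=\mathbb E\sum_{t:\,z_t=k}x_t. \tag{6}$$

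If $z_t\ge k$ and $t$ is not covered, then $z_t=k$ with probability at least $\eta$ given $\mathcal G$. Hence
$$\Pr(z_t>k)\le\Pr(t\text{ covered})+\Pr(z_t=k)/\eta.$$
Combining this with (6) and $1/(\eta c)=\eta$ yields
$$\frac{1-\eta}{c}\sum_ty_t\Pr(z_t>k)\le\mathbb E\sum_{t:\,z_t=k}x_t+\eta\sum_ty_t\Pr(z_t=k). \tag{7}$$

Since $e^{1/c}-1\le1/(c-1)$, we have
$$\frac{1-\eta}{c}\,w_k\ge(1-\eta)\Bigl(1-\frac1c\Bigr)(w_{k+1}-w_k)\ge(1-2\eta)(w_{k+1}-w_k).$$
Multiply (7) by $w_k\le1$ and sum over $k<c$. Using $0\le w_{z_t}-w_0\le1$, we obtain
$$\mathbb E\sum_ty_t\,(w_{z_t}-w_0)\le\mathbb E\sum_tx_t\,w_{z_t}+3\eta\sum_ty_t .$$
Multiply by $r_i$, sum over resources, and add the expectation of (3). Since $w_0=1/e$ and $\eta\le1/\sqrt{c_{\min}}$ for every resource, the theorem follows. $\blacksquare$

## References

1. V. Goyal, G. Iyengar and R. Udwani. Asymptotically optimal competitive ratio for online allocation of reusable resources. *Operations Research*, 2025. arXiv:2002.02430.
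2. R. Karp, U. Vazirani and V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.
3. B. Kalyanasundaram and K. Pruhs. An optimal deterministic algorithm for online b-matching. *Theoretical Computer Science* 233, 2000.
4. A. Mehta, A. Saberi, U. Vazirani and V. Vazirani. AdWords and generalized online matching. *Journal of the ACM* 54, 2007.
5. N. Buchbinder, K. Jain and J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. *ESA*, 2007.
6. X.-Y. Gong, V. Goyal, G. Iyengar, D. Simchi-Levi, R. Udwani and S. Wang. Online assortment optimization with reusable resources. *Management Science* 68, 2022.
7. Y. Feng, R. Niazadeh and A. Saberi. Robustness of online inventory balancing to inventory shocks. arXiv:2511.16044.
8. P. Chowdhury. Optimal deterministic matching of reusable resources. arXiv:2612.01684, 2026.
9. R. Niazadeh and R. Udwani. Modern primal-dual frameworks for prior-free online resource allocation. arXiv:2606.15501, 2026.
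10. X. Bei, Z. G. Tang and W. Wu. Beating one half for online bipartite matching with reusable resources. arXiv:2610.01993, 2026.
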